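\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\Z{\mathbb Z}
\newcommand\Xs{\mathbb X}
\newcommand\Os{\mathbb O}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\Gens{\mathbf S}
\newcommand\J{\mathcal J}
\newcommand\sign{\mathcal S}
\newcommand\gr{\mathrm{gr}}
\newcommand\Int{\mathrm{Int}}
\newcommand\Id{\mathrm{Id}}
\newcommand\SW{\mathrm{SW}}
\newcommand\NE{\mathrm{NE}}
\newcommand\NW{\mathrm{NW}}
\newcommand\SE{\mathrm{SE}}

\begin{document}

\title{On the invariance of combinatorial link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grid diagram of a link determines a filtered chain complex with integer coefficients. Manolescu, Ozsv\'ath, Szab\'o and Thurston showed that its filtered quasi-isomorphism type depends only on the link. We give a short, self-contained proof of their theorem. Once every square of the grid has its own variable, the differential is characterized by its degree and its square. This yields stabilization invariance without counting the domains of a stabilization map, while commutation invariance follows from a divided difference calculation.
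\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology was introduced by Ozsv\'ath and Szab\'o~\cite{Knots} and by Rasmussen~\cite{Rasmussen}, and was extended to links in~\cite{Links}. Its differential counts holomorphic disks. Manolescu, Ozsv\'ath and Sarkar~\cite{MOS} found that for a grid diagram these disks are simply rectangles. Manolescu, Ozsv\'ath, Szab\'o and Thurston~\cite{MOST} then lifted the resulting complex to $\Z$, and proved its invariance by elementary means.

Their proof assigns to each grid move a map which counts domains, and checks the required identities by listing the ways in which two domains can meet. Stabilization needs spiral domains with arbitrarily many corners, and the resulting case analysis has to be repeated with signs. The book~\cite{Book} has a much shorter argument for the associated graded complex, but returns to these domains for the filtered one. Our aim is to prove the full theorem while analyzing no juxtaposition other than that of two rectangles.

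We begin with the definitions, following the conventions of~\cite{MOST}. A \emph{grid diagram} $G$ is a torus divided into $n^2$ squares by $n\geq 2$ horizontal and $n$ vertical circles, which meet in the \emph{lattice points}. It comes with disjoint sets $\Os=\{O_j\}_{j=1}^n$ and $\Xs$ of marked squares, each having one element in every row and every column. Cut the torus open, join $O$ to $X$ in each row and $X$ to $O$ in each column, and let vertical strands cross over horizontal ones. The result is an oriented link $\vec L$, say with $\ell$ components. Let $\Os_i$ and $\Xs_i$ be the markings on the $i$th component, and let $n_i=\#\Os_i$.

A \emph{generator} is a set of $n$ lattice points, one on each horizontal and each vertical circle; these form a set $\Gens(G)$. We treat finite sets as formal sums, and markings as the centers of their squares. For points $p,q$ of the plane, let $\J(p,q)$ be $\frac12$ if $(p_1-q_1)(p_2-q_2)>0$ and $0$ otherwise, and extend $\J$ bilinearly. Using a fundamental domain $[0,n)\times[0,n)$, put
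\[
M(\x)=\J(\x-\Os,\x-\Os)+1,\qquad
A_i(\x)=\J\bigl(\x-\tfrac12(\Xs+\Os),\Xs_i-\Os_i\bigr)-\tfrac{n_i-1}{2}.
\]

For a square $s$, let $c(s)=\SW+\NE-\NW-\SE$ be the signed sum of its corners, named by compass direction. A \emph{domain from $\x$ to $\y$} is an integer combination $D$ of squares with $c(D)=\x-\y$. It is a \emph{rectangle from $\x$ to $\y$} if it consists of the squares of an embedded rectangle, and a rectangle is \emph{empty} if its interior misses $\x$ (equivalently, $\y$). The two generators are part of the data of a domain. We write $D*D'$ for the sum of a domain from $\x$ to $\y$ and one from $\y$ to $\z$.

A \emph{sign assignment} is a function $\sign$ from empty rectangles to $\{\pm1\}$ such that:
\begin{enumerate}
\item[(Sq)] $\sign(r_1)\sign(r_2)=-\sign(r_1')\sign(r_2')$ if $r_1*r_2=r_1'*r_2'$ are different decompositions of one domain;
\item[(V)] $\sign(r_1)\sign(r_2)=-1$ if $r_1*r_2$ is a column;
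\item[(H)] $\sign(r_1)\sign(r_2)=1$ if $r_1*r_2$ is a row.
\end{enumerate}
Given one, let $C^-(G)$ be the free $\Z[U_1,\dots,U_n]$-module on $\Gens(G)$, with
\[
\partial^-\x=\sum_{r\colon\x\to\y}\sign(r)\,U_1^{O_1(r)}\cdots U_n^{O_n(r)}\,\y .
\]
Here and below, such a sum runs over all empty rectangles starting at $\x$, and $O_j(r)$ is the multiplicity of $r$ at $O_j$. The module is graded by $M$ and filtered by $A=(A_1,\dots,A_\ell)$, where $U_j$ lowers $M$ by two and, for the $i$ with $O_j\in\Os_i$, lowers $A_i$ by one.

\begin{theorem}[Manolescu--Ozsv\'ath--Szab\'o--Thurston]\label{thm:Main}
Sign assignments exist, and $(C^-(G),\partial^-)$ is a filtered chain complex. Suppose that $O_i\in\Os_i$ for $i=1,\dots,\ell$. Then, over $\Z[U_1,\dots,U_\ell]$, the filtered chain homotopy type of this complex, and hence its filtered quasi-isomorphism type, depends only on $\vec L$.
\end{theorem}

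The proof gives each of the $n^2$ squares a variable of its own. The square of the differential is then a polynomial $W$: the sum of the row monomials minus the sum of the column monomials. The main observation, Theorem~\ref{thm:Characterization}, is a converse: \emph{every} square root of $W$ of the correct degree is the grid differential for some sign assignment. For a stabilization, it therefore suffices to divide by a contractible subcomplex and look at the degrees of the generators that remain. We never compute the quotient map or the induced differential. For a commutation, we obtain the equivalence as a divided difference, and the homotopy by differentiating $W$. Both arguments take place over $\Z$ from the start, with no signs to check. The only outside inputs, apart from basic algebra, are Cromwell's theorem on grid moves, the Coxeter presentation of the symmetric group, and the double cover $\mathrm{Pin}(n)\to\mathrm O(n)$.

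Several ingredients have appeared before. The closest work is that of Ballinger and Dunkerley~\cite{BD}. Working over $\Z/2\Z$, they consider curved grid complexes in which every square may carry a variable, with gradings indexed by matchings as in Alishahi's work~\cite{Alishahi}. They prove a stabilization lemma by cancelling generators and then identifying what is left. Section~\ref{subsec:Stabilization} has the same two stages, with Theorem~\ref{thm:Characterization} supplying the second. Differentiating a matrix factorization, and removing a variable by cancellation, are familiar from Khovanov and Rozansky~\cite{KR}. Lemma~\ref{lemma:Positive} is due to Sarkar~\cite{Sarkar}, and its index one case goes back to~\cite{MOS}. Building signs from the spin extension of the symmetric group is an idea of Gallais~\cite{Gallais}; see also~\cite{Book}. Finally, Lemmas~\ref{lemma:Maslov}--\ref{lemma:Narrow}, Proposition~\ref{prop:Numbering} and the uniqueness argument for signs are versions of arguments in~\cite{MOST}, and our commutation maps are, up to sign, the pentagon and hexagon counts of that paper. We include proofs of everything we use from these sources.

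Section~\ref{sec:Properties} develops the weighted differential and its characterization. Section~\ref{sec:Invariance} treats the grid moves and deduces Theorem~\ref{thm:Main}. Existence and uniqueness of sign assignments are postponed to Section~\ref{sec:Signs}, which does not depend on Section~\ref{sec:Invariance}.

\section{Properties of the weighted complex}\label{sec:Properties}

\subsection{Gradings}

A \emph{distribution} is a rational combination $P$ of centers of squares whose coefficients add up to one in each row and each column. If all coefficients are $0$ or $1$, we call it a \emph{matching}. Write $P(D)$ for the total coefficient of $P$ in $D$, counted with multiplicity, and set
\[
M_P(\x)=\J(\x-P,\x-P)+1 .
\]

\begin{lemma}\label{lemma:Maslov}
For any distribution $P$ and any rectangle $r$ from $\x$ to $\y$,
\begin{equation}\label{eq:Maslov}
M_P(\x)-M_P(\y)=1+2\,\#(\x\cap\Int\, r)-2P(r).
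\end{equation}
If $P$ is a matching, then $M_P$ does not depend on the fundamental domain.
\end{lemma}

\begin{proof}
Let $r$ be a rectangle in the plane. For a point $q$ off the four lines containing its sides, $\J(c(r),q)$ is $1$ if $q\in r$ and $0$ otherwise. So for any combination $Z$ of such points,
\begin{equation}\label{eq:Planar}
\J(Z+\SW+\NE,\,Z+\SW+\NE)-\J(Z+\NW+\SE,\,Z+\NW+\SE)=1+2Z(r).
\end{equation}
Taking $Z=(\x\cap\y)-P$ proves~\eqref{eq:Maslov} for rectangles inside the fundamental domain. If $r*r'$ is an annulus made of $k$ rows or $k$ columns, the right sides of~\eqref{eq:Maslov} for $r$ and $r'$ add up to $2+2(k-1)-2k=0$, and so do the left sides. Any rectangle can be brought inside the fundamental domain by passing to such a complement at most twice, so~\eqref{eq:Maslov} holds in general.

Any two generators are joined by a sequence of rectangles, so~\eqref{eq:Maslov} determines $M_P$ up to a constant. For a matching $P=\sum P_j$, let $\x=\sum p_j$ consist of the southwest corners of its squares. In every fundamental domain $\J(p_j-P_j,p_k-P_k)$ is $-1$ for $j=k$ and $0$ otherwise, so $M_P(\x)=1-n$.
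\end{proof}

For a subset $K$ of $I=\{1,\dots,\ell\}$, let $P_K$ be the matching formed by the $\Xs_i$ with $i\in K$ and the $\Os_i$ with $i\notin K$. Define
\[
\gr_K(\x)=M_{P_K}(\x)+\sum_{i\in K}(n_i-1).
\]
Expanding by bilinearity gives
\begin{equation}\label{eq:Alexander}
M=\gr_\emptyset,\qquad 4A_i=\gr_\emptyset-\gr_{\{i\}}+\gr_{I\setminus\{i\}}-\gr_I .
\end{equation}
In particular, $M$ and $A$ are independent of the fundamental domain.

\subsection{Rectangles and domains}

\begin{lemma}\label{lemma:Two}
Let $D=r_1*r_2$ be a composite of two empty rectangles, going from $\x$ to $\z$. If $\z=\x$, then $D$ is a row or a column, and every row or column has exactly one such decomposition starting at $\x$. If $\z\neq\x$, then $D$ has exactly two such decompositions, and either
\begin{enumerate}
\item[(a)] they use the same two rectangles, with sides on four different vertical circles, in opposite orders; or
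\item[(b)] $D$ is an L-shaped hexagon, and they are its two cuts from the reflex corner.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:Maslov}, the total number of interior points is the same for all decompositions of $D$ into two rectangles. Emptiness of any other decomposition is therefore automatic. Let $\y$ be the intermediate generator. Each of $r_1$ and $r_2$ has two corners in $\y$.

If these pairs coincide, then $\z=\x$ and $D$ is an annulus. By emptiness it is a single row or column. Each row or column contains exactly one rectangle starting at $\x$, and this gives its unique decomposition.

If the pairs are disjoint, the rectangles can be taken in either order. Since $\x$ and $\z$ differ on four horizontal circles, the four horizontal sides in any decomposition can be read off from the boundary of $D$. They determine the two rectangles, so we are in case (a).

Suppose the pairs share one point. After a half-turn or a reflection in the diagonal, or both, it is the northwest corner of $r_1$ and the southwest corner of $r_2$. As no second point is shared, the widths differ and the heights do not add up to $n$. If they added up to more than $n$, the wider rectangle would contain in its interior either the southeast corner of $r_1$ or the northeast corner of $r_2$, and both are in $\y$. So $D$ is an L-shaped hexagon inside an embedded rectangle, and it splits into two rectangles only by the two cuts from its reflex corner. The two pieces of a cut share a single corner, the far end of the cut, which is not in $\x$. They compose in exactly one order: the piece having this point as a northwest or southeast corner comes first.
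\end{proof}

\begin{lemma}\label{lemma:Narrow}
An empty rectangle $r$ of width greater than one satisfies a relation $r*r_1=r_2*r_3$, where $r_1,r_2,r_3$ are empty, narrower than $r$, and contained in the columns occupied by $r$. The same holds for heights and rows.
\end{lemma}

\begin{proof}
Lift $r$ to $[i,j]\times[a,b]$. Since it is empty, its initial generator has a point $(i+1,e)$ with $b<e<a+n$. Take $r_1=[i,i+1]\times[b,e]$, $r_2=[i,i+1]\times[a,e]$ and $r_3=[i+1,j]\times[a,b]$. For heights, reflect in the diagonal.
\end{proof}

\begin{lemma}[Sarkar]\label{lemma:Positive}
A domain $D\geq0$ from $\x$ to $\y$ is a composite of $k\geq 0$ empty rectangles.
\end{lemma}

\begin{proof}
Assume $D\ne0$. It is enough to find a rectangle $r\leq D$ starting at $\x$: a minimal one is empty, and we can subtract it and use induction. This is immediate if $D$ is positive on a whole row or column, so suppose that it is not.

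Lift $D$ periodically to the plane, and let $D(i,j)$ be its coefficient on $[i,i+1]\times[j,j+1]$. For $i<a$ and $j<b$, the coefficients of $c(D)=\x-\y$ in $(i,a]\times(j,b]$ add up to $D(i,j)+D(a,b)-D(a,j)-D(i,b)$. Hence
\begin{equation}\label{eq:Box}
D(i,j)>0,\quad D(a,j)=D(i,b)=0\quad\Longrightarrow\quad (i,a]\times(j,b]\text{ meets }\x\setminus\y .
\end{equation}
In particular $\x\setminus\y$ has a point, which we take as the origin. The coefficient of $c(D)$ there is $1$, so $D(0,0)>0$ or $D(-1,-1)>0$; after a half-turn, assume the former. Let $[0,a]\times[0,b]$ be maximal among rectangles of this form on which $D$ is positive. Then $a,b<n$, and $D(a,j)=D(i,b)=0$ for some $0\le i<a$ and $0\le j<b$. By~\eqref{eq:Box}, there is a point of $\x$ in $(0,a]\times(0,b]$. Together with the origin it spans the desired rectangle.
\end{proof}

\subsection{A characterization of the differential}

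Give each square $s$ a \emph{weight} $w(s)$ in a commutative ring, and put $w(D)=\prod_s w(s)^{D(s)}$ for $D\ge0$. For an integer-valued function $\sign$ on empty rectangles, define
\[
\partial_{\sign,w}\,\x=\sum_{r\colon\x\to\y}\sign(r)\,w(r)\,\y,\qquad
W(w)=\sum_{\text{rows }D}w(D)-\sum_{\text{columns }D}w(D).
\]
By Lemma~\ref{lemma:Two}, every sign assignment satisfies
\begin{equation}\label{eq:Square}
\partial_{\sign,w}^2=W(w)\cdot\Id .
\end{equation}
The \emph{universal weights} $t$ are the variables of the ring $R=\Z[t_s]$, one for each square of $G$. Let $\Lambda$ be the free abelian group on the lattice points. We grade the free $R$-module on $\Gens(G)$ by $\Lambda\oplus\Z$, setting
\[
\deg\x=(\x,M(\x)),\qquad \deg t_s=(c(s),-2\,\Os(s)).
\]

\begin{theorem}\label{thm:Characterization}
Let $d$ be an $R$-linear endomorphism of this module, homogeneous of degree $(0,-1)$, with $d^2=W(t)\cdot\Id$. Then $d=\partial_{\sign,t}$ for a sign assignment $\sign$.
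\end{theorem}

\begin{proof}
Every monomial of $R$ is $t(D)$ for a unique $D\geq0$. If $t(D)\,\y$ occurs in $d\x$, then homogeneity says that $D$ is a domain from $\x$ to $\y$ with $M(\x)-M(\y)+2\,\Os(D)=1$. By Lemma~\ref{lemma:Positive}, $D$ is a composite of $k$ empty rectangles, and~\eqref{eq:Maslov} gives $k=1$. Thus $d=\partial_{\sign,t}$ for an integer-valued function $\sign$. Comparing coefficients in $d^2=W(t)\cdot\Id$, by means of Lemma~\ref{lemma:Two}, gives (Sq), (V) and (H). By (V), $\sign=\pm1$ on rectangles of width one. By (Sq), Lemma~\ref{lemma:Narrow} and induction on the width, $\sign=\pm1$ everywhere.
\end{proof}

We will also use the derivative of~\eqref{eq:Square}. Let $\epsilon$ be an integer-valued function on squares, extended additively to domains, and let $H_\epsilon\,\x=\sum_{r\colon\x\to\y}\epsilon(r)\sign(r)w(r)\,\y$. Apply the derivation $\sum_s\epsilon(s)\,t_s\,\partial/\partial t_s$ to the matrix identity~\eqref{eq:Square} for the universal weights, and then substitute $w$ for $t$. With $\partial=\partial_{\sign,w}$, we get
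\begin{equation}\label{eq:Derivative}
\partial H_\epsilon+H_\epsilon\partial=\sum_{\text{rows }D}\epsilon(D)w(D)-\sum_{\text{columns }D}\epsilon(D)w(D).
\end{equation}

\subsection{Algebraic properties of the link complex}

It is convenient to replace the filtration by extra variables. The \emph{standard weights} are $U_j$ at $O_j$, a new variable $V_i$ at every marking in $\Xs_i$, and $1$ elsewhere. The row and the column through $O_j$ have the same weight, so $W=0$. Thus a sign assignment and the standard weights define a chain complex $(C(G),\partial)$ over $\Z[U_1,\dots,U_n,V_1,\dots,V_\ell]$.

Extend $\gr_K$ to $C(G)$ by giving the weight of a marking degree $-2$ if the marking is in $P_K$, and degree $0$ otherwise. By~\eqref{eq:Maslov}, $\partial$ lowers every $\gr_K$ by one. Under~\eqref{eq:Alexander}, the $U_j$ get the degrees given in the introduction, while $V_i$ raises $A_i$ by one and preserves $M$ and the other $A_k$. Setting all $V_i=1$ therefore turns $A$-preserving maps into filtered ones. In particular, it turns $C(G)$ into $C^-(G)$, which is thus a filtered chain complex.

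An \emph{equivalence} will mean a chain homotopy equivalence over $\Z[U_1,\dots,U_\ell,V_1,\dots,V_\ell]$ which preserves every $\gr_K$. Passing to homogeneous components, we can assume that its inverse preserves every $\gr_K$, and that the homotopies raise every $\gr_K$ by one. All of these maps then preserve $A$. So \emph{an equivalence between $C(G)$ and $C(G')$ gives a filtered chain homotopy equivalence between $C^-(G)$ and $C^-(G')$.}

We will twice use the following standard fact.

\begin{lemma}\label{lemma:Kernel}
A chain map onto a complex of free modules, with contractible kernel, is a chain homotopy equivalence.
\end{lemma}

\begin{proof}
By freeness there is a module retraction $\rho$ onto the kernel. If $h$ contracts the kernel, then $\partial h\rho+h\rho\partial$ is a retraction and a chain map. So the kernel splits off as a complex.
\end{proof}

\begin{prop}\label{prop:Numbering}
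Up to equivalence, $C(G)$ does not depend on which element of $\Os_i$ is named $O_i$.
\end{prop}

\begin{proof}
It suffices to compare markings $O_j$ and $O_k$ lying in the row and the column of the same $X\in\Xs_i$. Let $\epsilon$ be the multiplicity at $X$. Then $H_\epsilon$ is divisible by $V_i$, and by~\eqref{eq:Derivative} the quotient is a homotopy between $U_j$ and $U_k$. Let $u$ be a new variable with the same degrees as these. The endomorphisms $u-U_j$ and $u-U_k$ of $C(G)[u]$ are homotopic, so their mapping cones are isomorphic. Evaluation at $u=U_j$ on the target maps the first cone onto $C(G)$, with $u$ acting as $U_j$. Its kernel is the cone of an isomorphism. By Lemma~\ref{lemma:Kernel} it is an equivalence, where $u$ serves as the variable of the $i$th component. The same applies to $U_k$.
\end{proof}

\section{Invariance under grid moves}\label{sec:Invariance}

Cromwell's theorem~\cite{Cromwell} (see also~\cite{Dynnikov} and~\cite[Chapter~3]{Book}) says that two toroidal grid diagrams of the same oriented link are related by finitely many of the following moves and their inverses. The numbering of the components is carried along by the moves.
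\begin{enumerate}
\item \textbf{Commutation.} Exchange two adjacent columns, provided that the circle between them can be divided into two arcs, one running past both markings of the first column and the other past both markings of the second. The same move is allowed for rows.
\item \textbf{Stabilization.} Split a row into two, one keeping the $O$ and the other the $X$. Insert a new column, and mark its two squares in these rows so as to obtain a grid diagram.
\end{enumerate}

\subsection{Commutation invariance}

Let $G'$ be obtained from $G$ by commuting the columns on the two sides of a vertical circle $\beta$. The diagrams have the same generators and rectangles, and we use one sign assignment for both. Write $w,w'$ for their standard weights and $\partial,\partial'$ for their differentials. Let $w_L$ and $w_R$ be the weights of the left and right columns in $G$, and put $\delta=w_L-w_R\neq0$.

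Project the four markings of these columns horizontally to $\beta$. (If two share a row, first move them to suitable different heights in their squares.) Choose points $a,b\in\beta$, away from the markings and lattice points, so that the arc $\beta_L$ going up from $a$ to $b$ contains the left markings of $G$, and the arc $\beta_R$ going up from $b$ to $a$ contains the right ones.

The point $\x_\beta=\x\cap\beta$ of a generator cuts one of these arcs in two. Let $\phi(\x)$ be the product of the weights of the markings on the piece ending at $a$, and $\psi(\x)$ the product on the piece ending at $b$. Thus $\phi(\x)\psi(\x)$ equals $w_L$ if $\x_\beta\in\beta_L$, and $w_R$ if $\x_\beta\in\beta_R$. Define module maps $f\colon C(G)\to C(G')$ and $g\colon C(G')\to C(G)$ by $f(\x)=\phi(\x)\,\x$ and $g(\x)=\psi(\x)\,\x$. Over the field of fractions, set
\[
\Phi=\frac{\partial'f-f\partial}{\delta},\qquad \Psi=\frac{\partial g-g\partial'}{\delta}.
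\]
Since $\partial^2=0$ and $(\partial')^2=0$, both maps anticommute with the differentials. Exchanging the roles of $G$ and $G'$ exchanges $a$ with $b$, $f$ with $g$, $\delta$ with $-\delta$, and $\Phi$ with $-\Psi$.

Let $\epsilon(D)$ be the multiplicity of $D$ just to the right of $b$ minus its multiplicity just to the left. For a rectangle, $\epsilon$ is $1$ if $b$ is on its left side, $-1$ if $b$ is on its right side, and $0$ otherwise. On $C(G)$, Equation~\eqref{eq:Derivative} reads
\begin{equation}\label{eq:Delta}
\partial H_\epsilon+H_\epsilon\partial=\delta .
\end{equation}

\begin{lemma}\label{lemma:Divisible}
The maps $\Phi$ and $H=(g\Phi-H_\epsilon)/\delta$ have polynomial entries.
\end{lemma}

\begin{proof}
We claim that every rectangle $r$ from $\x$ to $\y$ satisfies
\[
\phi(\x)\,w'(r)=(w_L/w_R)^{\epsilon(r)}\,w(r)\,\phi(\y).
\]
If $r$ has no side on $\beta$, then $\x_\beta=\y_\beta$ and $w'(r)=w(r)$. Suppose its left side is on $\beta$. This side runs up from $\x_\beta$ to $\y_\beta$, and $w'(r)/w(r)$ is the weight of the left markings along it divided by the weight of the right markings along it. Now as a point moves up $\beta$, the value of $\phi$ is multiplied by the weight of each left marking it passes, and divided by that of each right marking. Its only other change is the jump from $w_L$ to $w_R$ at $b$. This proves the claim in this case. A right side on $\beta$ runs down from $\x_\beta$ to $\y_\beta$, and all the ratios are inverted.

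By the claim, rectangles with $\epsilon(r)=0$ contribute to neither map. The others contribute $\sign(r)$ times the following:
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c}
 & \Phi & H,\text{ if }\y_\beta\in\beta_L & H,\text{ if }\y_\beta\in\beta_R\\ \hline
\epsilon(r)=1 & w(r)\phi(\y)/w_R & w(r)/w_R & 0\\
\epsilon(r)=-1 & -w(r)\phi(\y)/w_L & 0 & w(r)/w_L
\end{array}
\]
If $\epsilon(r)=1$, then $r$ contains the right markings met in going up from $b$ to $\y_\beta$. When $\y_\beta\in\beta_L$ these are both of them, and when $\y_\beta\in\beta_R$ the remaining ones make up $\phi(\y)$. So the first row of the table is polynomial. For the second, use the left markings met in going down from $b$ to $\y_\beta$.
\end{proof}

\begin{prop}\label{prop:Commutation}
If $G$ and $G'$ differ by a commutation, then $C(G)$ and $C(G')$ are equivalent.
\end{prop}

\begin{proof}
Using $g\Phi=H_\epsilon+\delta H$ and~\eqref{eq:Delta}, we find
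\[
\delta\,\Psi\Phi=\partial g\Phi-g\partial'\Phi=\partial(g\Phi)+(g\Phi)\partial=\delta\,(\Id+\partial H+H\partial).
\]
So $\Psi\Phi$ is homotopic to the identity. By symmetry, $\Psi$ has polynomial entries and $\Phi\Psi$ is homotopic to the identity. With $\sigma(\x)=(-1)^{M(\x)}\x$ on $C(G)$, the maps $\Phi\sigma$ and $\sigma\Psi$ are therefore homotopy inverse chain maps.

Since $\delta$ lowers $\gr_K$ by two, it remains to see that $f$ lowers it by one. Let $P$ and $P'$ be the matchings $P_K$ of $G$ and $G'$. The markings of $P$ in the left and right columns are the southwest and northeast corners of a rectangle $r_0$ of width one containing $b$, whose other corners belong to $P'$. In a fundamental domain containing $r_0$, apply~\eqref{eq:Planar} with $Z=(P\cap P')-\x$. It shows that $M_{P'}(\x)-M_P(\x)$ is $1$ if $\x_\beta\in r_0$, and $-1$ otherwise. The degree of $\phi(\x)$ is $-2$ in the first case and $0$ in the second, as required.

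For rows, reflect the argument in the diagonal. The only change is that~\eqref{eq:Delta} has $-\delta$ on the right, so that $-\Psi$ takes the place of $\Psi$.
\end{proof}

\subsection{Stabilization invariance}\label{subsec:Stabilization}

Let $G'$ be a stabilization of the $n\times n$ diagram $G$, and fix a sign assignment $\sign'$ on $G'$. Let $\beta_1$ and $\beta_2$ be the left and right boundaries of the new column, let $O_*$ and $X_*$ be its markings, and let $\alpha$ be the horizontal circle between them. We call the row through $O_*$ the \emph{new row}. Collapsing the new row and the new column gives a map $\pi$ from the torus of $G'$ to that of $G$.

Let $R=\Z[t_s]$ be the universal ring of $G$. Let $s_0$ be the square of $G$ containing the $X$ of the split row, and write $t_0=t_{s_0}$. We give $G'$ weights $w$ in $R[U]$, as follows. In the new row and column, $O_*$ has weight $U$, the two $X$'s have weight $t_0$, and the unmarked squares have weight $1$. Any other square $s$ has weight $t_{\pi(s)}$, except that the one mapping to $s_0$ has weight $1$. For instance, the split row might change like this, the new column being the third:
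\[
\begin{array}{|c|c|c|c|}\hline t_1&t_2&t_3&t_0\\ \hline\end{array}
\qquad\longrightarrow\qquad
\begin{array}{|c|c|c|c|c|}\hline 1&1&U&1&t_0\\ \hline t_1&t_2&t_0&t_3&1\\ \hline\end{array}
\]
Let $E$ be the free $R[U]$-module on $\Gens(G')$, and let $d=\partial_{\sign',w}$. The new row and column both have weight $Ut_0$, and the others have the same weights as in $G$. Hence
\[
d^2=W(t)\cdot\Id ,
\]
where $W(t)\in R$ is the polynomial of the \emph{smaller} diagram $G$. Substituting the standard weights of $G$ for $t$ turns $(E,d)$ into $C(G')$, with $U$ as the variable of $O_*$.

For $\z\in\Gens(G')$, let $r_\z$ be the rectangle in the new column starting at $\z$, and let $\z^*$ be its endpoint. Then $r_\z*r_{\z^*}$ is the whole column. Call $\z$ a \emph{source} if $r_\z$ misses $X_*$, so that exactly one of $\z$ and $\z^*$ is a source. Let $p$ be $\alpha\cap\beta_1$ if $O_*$ is below $\alpha$, and $\alpha\cap\beta_2$ if it is above. For a source $\z$, the rectangle $r_\z$ contains $O_*$ exactly when it has a side on $\alpha$, that is, when $p\in\z^*$. In this case $w(r_\z)=U$, and otherwise $w(r_\z)=1$. No source contains $p$.

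For $\x\in\Gens(G)$, let $\x^+$ be the unique generator of $G'$ which contains $p$ and has $\pi(\x^+-p)=\x$. By the previous paragraph, the elements
\begin{equation}\label{eq:Basis}
U^k\z,\qquad U^kw(r_\z)\,\z^*,\qquad \x^+\qquad\qquad(\z\text{ a source},\ k\geq0,\ \x\in\Gens(G))
\end{equation}
form a basis of $E$ over $R$.

\begin{lemma}\label{lemma:Basis}
The elements $U^k\z$, $U^kd\z$ and $\x^+$, with the same indices, also form a basis of $E$ over $R$.
\end{lemma}

\begin{proof}
A basis remains a basis after a change of rings. So for this proof we may take the weights of $X_*$ and of all squares outside the new column to be independent variables, and $R$ to be the polynomial ring they generate. Let $\mathfrak m$ be the ideal of these variables.

Let $P$ be the distribution with coefficient $\frac12$ at $O_*$ and $X_*$, $0$ on the rest of their column, $\frac1{2n}$ on the rest of their two rows, and $\frac1n$ elsewhere. Grade $E$ by $M_P$, giving $w(s)$ degree $-2P(s)$. By~\eqref{eq:Maslov}, $d$ is homogeneous. The degrees in $E$ are bounded above, and each variable has degree at most $-\frac1n$.

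Let $N$ be the $R$-linear map which vanishes on the first and third families in~\eqref{eq:Basis} and satisfies
\[
(\Id+N)\bigl(U^kw(r_\z)\,\z^*\bigr)=\sign'(r_\z)\,U^kd\z .
\]
It preserves degrees. Every rectangle starting at $\z$ other than $r_\z$ contains a square outside the new column, so $N(E)\subset\mathfrak mE$. Since $\mathfrak m^jE$ vanishes in any given degree for large $j$, the map $N$ is locally nilpotent. Hence $\Id+N$ is invertible.
\end{proof}

\begin{lemma}\label{lemma:Gradings}
For all $K$ and all $\x\in\Gens(G)$, we have $\gr_K(\x^+)=\gr_K(\x)$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the matchings $P_K$ of $G$ and $G'$, and let $m\in\{O_*,X_*\}$ be the new marking in $P'$. The term $\sum_{i\in K}(n_i-1)$ grows by one exactly when $m=X_*$. So we must show that $M_{P'}(\x^+)-M_P(\x)$ is $0$ for $m=O_*$ and $-1$ for $m=X_*$.

Let $q=\alpha\cap\beta_1$, and let $\z$ be the generator containing $q$ with $\pi(\z-q)=\x$. Choose the fundamental domain in which $m=(\frac12,\frac12)$. Then $q=(0,0)$ if $m$ is above $\alpha$, and $q=(0,1)$ if it is below. Write $\z-P'=(q-m)+Z$. The points of $Z$ have the same relative positions as those of $\x-P$ in a fundamental domain of $G$, and $\J(q-m,Z)=0$. Therefore
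\[
M_{P'}(\z)-M_P(\x)=\J(q-m,q-m)=\begin{cases}-1&\text{if $m$ is above $\alpha$,}\\ 0&\text{if $m$ is below $\alpha$.}\end{cases}
\]
If $O_*$ is below $\alpha$, then $\x^+=\z$ and we are done. Otherwise $\x^+=\z^*$, and $r_\z$ contains $O_*$ but not $X_*$. By~\eqref{eq:Maslov}, passing from $\z$ to $\z^*$ adds $1$ for $m=O_*$ and $-1$ for $m=X_*$, which again gives the claim.
\end{proof}

\begin{prop}\label{prop:Stabilization}
The complex $C(G')$ is equivalent to $C(G)$, for some sign assignment on $G$.
\end{prop}

\begin{proof}
We first grade $E$ by the group $\Lambda\oplus\Z$ of $G$. Keep the degrees of the $t_s$, and set $\deg U=(-c(s_0),-2)$. We need a function $\kappa$ from the lattice points of $G'$ to $\Lambda$, extended additively, such that $\kappa(c(s))$ is the $\Lambda$-degree of $w(s)$ for every square $s$. Away from $\alpha$, let $\kappa=\pi$. The condition then holds for squares not adjacent to $\alpha$, and for the sum of any two squares sharing an edge on $\alpha$. So we need only impose it on the new row. There it prescribes the successive differences of $\kappa$ along $\alpha$. These are consistent, because the weight $Ut_0$ of the row has $\Lambda$-degree zero.

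Put $\deg\z=(\kappa(\z),M(\z))$. A rectangle $r$ from $\z$ to $\z'$ has $c(r)=\z-\z'$, so by the choice of $\kappa$ and by~\eqref{eq:Maslov}, $d$ has degree $(0,-1)$. By Lemma~\ref{lemma:Gradings}, $\deg\x^+=\deg\x+(\kappa(p),0)$.

Let $F\subset E$ be the $R$-span of the elements $U^k\z$ and $U^kd\z$, for sources $\z$. It is homogeneous, and it is preserved by $d$ because $d^2$ is a scalar. By Lemma~\ref{lemma:Basis}, $E/F$ is free on the $\x^+$. Up to an overall shift, it is thus the graded module of Theorem~\ref{thm:Characterization}, and $d$ induces on it a square root of $W(t)$ of degree $(0,-1)$. By that theorem, the induced map is $\partial_{\sign,t}$ for a sign assignment $\sign$ on $G$.

Now substitute the standard weights of $G$ for $t$. The projection $E\to E/F$ becomes a chain map from $C(G')$ onto $C(G)$, linear over $\Z[U_1,\dots,U_n,V_1,\dots,V_\ell]$. Its kernel has the basis $U^k\z$, $\partial(U^k\z)$, so it is contractible. These basis elements are homogeneous for every $\gr_K$, and $\x^+$ maps to $\x$, so the projection preserves $\gr_K$ by Lemma~\ref{lemma:Gradings}. By Lemma~\ref{lemma:Kernel}, it is an equivalence.
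\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Theorem~\ref{thm:Signs} below, sign assignments exist, and any two give complexes which are isomorphic by a map $\x\mapsto\pm\x$. By Lemma~\ref{lemma:Maslov} and Proposition~\ref{prop:Numbering}, the equivalence class of $C(G)$ depends neither on the fundamental domain nor on the numbering of $\Os$. In particular, in a stabilization we may assume that $O_*$ is not among $O_1,\dots,O_\ell$. Cromwell's theorem and Propositions~\ref{prop:Commutation} and~\ref{prop:Stabilization} now show that this class depends only on $\vec L$. Setting $V_1=\dots=V_\ell=1$ gives the theorem.
\end{proof}

\section{Signs}\label{sec:Signs}

\begin{theorem}\label{thm:Signs}
Every grid diagram has a sign assignment. For any two of them, $\sign_1$ and $\sign_2$, there is a function $h\colon\Gens(G)\to\{\pm1\}$ with $\sign_1(r)\sign_2(r)=h(\x)h(\y)$ for all empty rectangles $r$ from $\x$ to $\y$.
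\end{theorem}

Number the vertical and the horizontal circles consecutively from $1$ to $n$. A generator is then a permutation, taking vertical circles to horizontal ones. A rectangle starting at $\x$, with sides on the vertical circles $i$ and $j$, ends at $\x\circ(i\ j)$.

\begin{proof}[Proof of existence]
Consider the Clifford algebra of $\mathbb R^n$, with relations $uv+vu=-2\langle u,v\rangle$. The unit vectors generate a group $\mathrm{Pin}(n)$. Sending each to the reflection in its orthogonal hyperplane defines a surjection $\mathrm{Pin}(n)\to\mathrm O(n)$ with kernel $\{\pm1\}$; see~\cite[\S3]{ABS}. Choose a lift $\tilde\x$ of the permutation matrix of each generator. For an empty rectangle $r$ from $\x$ to $\y$, with left side on circle $i$ and right side on circle $j$, put $v(r)=(e_i-e_j)/\sqrt2$. This lifts $(i\ j)$, so we can define $\sign(r)=\pm1$ by
\[
\tilde\x\,v(r)=\sign(r)\,\tilde\y .
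\]
If $r_1*r_2$ goes from $\x$ to $\z$, then $v(r_1)v(r_2)=\sign(r_1)\sign(r_2)\,\tilde\x^{-1}\tilde\z$. For a column we have $v(r_2)=v(r_1)$, and for a row $v(r_2)=-v(r_1)$. This gives (V) and (H).

For (Sq), the products $v(r_1)v(r_2)$ and $v(r_1')v(r_2')$ agree up to sign, so we need only show that they differ. In case (a) of Lemma~\ref{lemma:Two}, this holds because orthogonal vectors anticommute. In case (b), let $u$ and $v$ be the vectors of the two pieces of the vertical cut, so that $uv+vu=1$. This cut gives $uv$ or $vu$. The horizontal cut gives one of
\[
u(u+v)=(u+v)v=-vu,\qquad (u+v)u=v(u+v)=-uv .
\]
Since $uv$, $vu$ and $uv+vu$ are nonzero, the two cuts give different products.
\end{proof}

\begin{proof}[Proof of uniqueness]
The product $T=\sign_1\sign_2$ satisfies (Sq), (V) and (H) with the minus signs removed. For $1\leq i<n$, let $r_i(\x)$ be the rectangle starting at $\x$ in the column between circles $i$ and $i+1$. Define a map $\tau_i$ of $\{\pm1\}\times\Gens(G)$ to itself by
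\[
\tau_i(\eta,\x)=\bigl(\eta\,T(r_i(\x)),\ \x\circ(i\ \ i+1)\bigr).
\]
These are involutions by (V), and $\tau_i$ commutes with $\tau_j$ for $|i-j|>1$ by (Sq).

The relation $(\tau_i\tau_{i+1})^3=1$ says that $T$ has product one around each hexagon of generators obtained by permuting the points on circles $i$, $i+1$, $i+2$. Start from the generator whose points have heights $a<b<e$, in this order. Write $L_{ab}$, $R_{ab}$ and $B_{ab}$ for the rectangles between heights $a$ and $b$ which occupy the left column, the right column and both columns, and similarly for other heights. The two halves of the hexagon are related by two uses of (Sq):
\[
L_{ab}*R_{ae}*L_{be}=R_{be}*B_{ab}*L_{be}=R_{be}*L_{ae}*R_{ab}.
\]
So this relation holds as well.

These are the Coxeter relations of the symmetric group. Hence the $\tau_i$ define an action of that group, covering its simply transitive action on $\Gens(G)$. An orbit is the graph of a function $h$, and $T(r)=h(\x)h(\y)$ whenever $r=r_i(\x)$ ends at $\y$. Multiply $T(r)$ by $h(\x)h(\y)$ for every $r$ from $\x$ to $\y$; this preserves the three relations. Now $T=1$ on the rectangles of width one which avoid the column between circles $n$ and $1$. By Lemma~\ref{lemma:Narrow} and induction on the width, $T=1$ on all empty rectangles which avoid that column. By (H), $T=1$ on all rectangles of height one. By Lemma~\ref{lemma:Narrow} and induction on the height, $T=1$ everywhere.
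\end{proof}

\end{document}
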